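\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rmin}{\underline{r}}
\newcommand{\rmax}{\overline{r}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Foliations by Stable Spheres from a Balancing Formula]
{Foliations by Stable Spheres with Constant Mean Curvature from a Balancing Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Huang's theorem that an asymptotically flat end with positive mass and Regge--Teitelboim asymptotics has a unique foliation by stable spheres of constant mean curvature, centered at the Hamiltonian center of mass. Existence, the center, the foliation property, and stability all follow from one formula for the first variation with respect to the metric. For uniqueness, a single $L^{4/3}$ inequality replaces the usual pointwise curvature estimates. It applies to all large stable spheres that enclose the origin, at every decay rate $q>1/2$, without a pinching condition on the radii or a sign condition on the scalar curvature.
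\end{abstract}

\maketitle

\section{Introduction}

The mass and the center of mass of an isolated gravitating system are defined by flux integrals in a chart near infinity. A canonical foliation of the end by spheres of constant mean curvature is a geometric substitute for the chart. One therefore wants to know that such a foliation exists, that it is unique, and that its leaves are centered where the flux integrals predict.

For metrics asymptotic to Schwarzschild, the foliation was found by Huisken and Yau \cite{HY96} and by Ye \cite{Ye96}. Their results were extended by Qing and Tian \cite{QT07} and by Metzger \cite{Metzger07}. Huang \cite{Huang10} treated all decay rates $q>1/2$ under the Regge--Teitelboim condition. Her construction perturbs a coordinate sphere twice, locates the center with a density theorem for the constraint equations, and obtains stability from the Bochner formula. Her uniqueness theorems assume a pinching condition on the radii of the surface, and rest on the Simons identity and two Moser iterations. Nerz \cite{Nerz15} later removed the parity assumption from the existence theorem, and Ma \cite{Ma16} removed the pinching condition when $q=1$.

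The simplest earlier proof known to us, and the closest to ours, is due to Eichmair and Koerber \cite{EK24}; see \cite{CM26} for a recent survey. Their existence proof works in all dimensions and without parity assumptions. It makes a Lyapunov--Schmidt reduction at fixed volume and expands the reduced area function with two derivatives, using the decay of three derivatives of the metric. A further computation identifies the center. Their uniqueness theorems use curvature estimates. They assume either nonnegative scalar curvature, which enters through a Hawking mass estimate of Huisken and Ilmanen, or a pinching condition, which is more restrictive than Huang's for $q$ near $1/2$.

In this paper, we organize the whole proof around one approximate identity. Let $16\pi\mu$ be the linearized scalar curvature of the metric $g$. If $N=\partial D$ is close to the sphere with center $p$ and radius $R$, then
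\begin{equation}\label{eq:idea}
 \int_N \Big(H_g-\frac2R\Big)\nu\,d\sigma\approx\frac{8\pi}{R}\int_D(p-x)\,\mu\,dx .
\end{equation}
So a sphere of constant mean curvature is centered at the Newtonian center of mass of the density that it encloses. The integral on the left was introduced in \cite{HY96}. For coordinate spheres, \eqref{eq:idea} is a form of \cite[Lemma 2.1]{Huang10}, and the integration by parts behind it is used in \cite{CE22,EK24}. The reduction to three equations for $p$ goes back to \cite{Ye96}. We add two simplifications.

First, we solve the reduced problem once, on the unit sphere, with the metric as the parameter, and we compute only its first derivative. Translating the metric then gives existence and the three small eigenvalues of the Jacobi operator. Dilating it gives the foliation, and switching on its odd part gives the center of mass. We need no volume constraint, reduced area function, or second-order expansion, and we do not have to follow the parity of error terms.

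Second, for uniqueness we do not need the surface to be pointwise close to umbilic. The error in \eqref{eq:idea} is a pairing of $L^4$ with $L^{4/3}$, and both factors are small when $q>1/2$. This removes the Simons identity and the Moser iterations, and with them the pinching condition.

We now give the definitions. All data are smooth and all surfaces are embedded. An initial data set $(M,g,K)$ is a Riemannian three-manifold with a symmetric two-tensor $K$. Its energy and momentum densities are given by $16\pi\rho=R_g-|K|_g^2+(\tr_gK)^2$ and $8\pi J=\dv_g(K-(\tr_gK)g)$. We write $f=O_j(|x|^{-s})$ if $\partial^if=O(|x|^{-s-i})$ for $0\le i\le j$. We put $f^{odd}(x)=f(x)-f(-x)$ and $f^{even}(x)=f(x)+f(-x)$.

\begin{defi}\label{def:AFRT}
The data are \emph{AF--RT} at the rate $q\in(1/2,1]$ if, in a chart $\{|x|>R_0\}$, $R_0\geq1$, on the complement of a compact set,
\begin{align*}
 g_{ij}-\delta_{ij}&=O_2(|x|^{-q}),& K_{ij}&=O_1(|x|^{-1-q}),& \rho,J&=O(|x|^{-2-2q}),\\
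 g_{ij}^{odd}&=O_2(|x|^{-1-q}),& K_{ij}^{even}&=O_1(|x|^{-2-q}),& \rho^{odd},J^{odd}&=O(|x|^{-3-2q}).
\end{align*}
\end{defi}

The definition in \cite{Huang10} is the same, except that it asks for $g-\delta=O_5(|x|^{-q})$. Let $\nu$ and $d\sigma$ denote the Euclidean outward normal and area element. The mass and, if $m\neq0$, the center of mass are
\begin{align}
 m&=\frac1{16\pi}\lim_{r\to\infty}\int_{|x|=r}(g_{ij,i}-g_{ii,j})\nu^j\,d\sigma,\label{eq:mass}\\
 \CC^l&=\frac1{16\pi m}\lim_{r\to\infty}\int_{|x|=r}\big[x^l(g_{ij,i}-g_{ii,j})\nu^j-g_{il}\nu^i+g_{ii}\nu^l\big]\,d\sigma.\label{eq:center}
\end{align}
The \emph{centroid} of a surface $N$ is $\int_Nx\,d\sigma/\int_Nd\sigma$. The \emph{geometric center} of a family of surfaces is the limit of their centroids.

\begin{defi}
Let $N$ be a closed surface, with normal $\nu_g$ and second fundamental form $A_g$ with respect to $g$, and let $L=-\Delta_N-|A_g|^2-Ric(\nu_g,\nu_g)$. We call $N$ \emph{stable} if $\int_NwLw\,d\sigma_g\ge0$ whenever $\int_Nw\,d\sigma_g=0$. We call it \emph{strictly stable} if the infimum over such $w$ with $\|w\|_{L^2}=1$ is positive.
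\end{defi}

Let $S_R(z)=\{|x-z|=R\}$ and $B_r=\{|x|<r\}$, and let $\omega$ be the position vector on $S^2=S_1(0)$. For a function $\psi$ on $S_R(z)$, put $\psi^*(\omega)=\psi(z+R\omega)$. Fix $\alpha\in(0,1)$. Constants $c$ may depend on the data and on $\alpha$, but not on $R$ or on the surface.

\begin{THM}\label{THM1}
Let $(M,g,K)$ be AF--RT at the rate $q\in(1/2,1]$, with $m\ne0$. For every large $R$ there is a sphere $\Sigma_R$ of constant mean curvature $2/R$, such that the following hold.
\begin{enumerate}
\item The centroid of $\Sigma_R$ is $p_R=\CC+O(R^{1-2q})$, so the geometric center of $\{\Sigma_R\}$ is $\CC$. Moreover,
\[
 \Sigma_R=\{p_R+R(1+u_R(\omega))\omega:\omega\in S^2\},\qquad \|u_R\|_{C^{2,\alpha}}\le cR^{-q}.
\]
\item The spheres $\Sigma_R$ smoothly foliate the complement of a compact set.
\item If $m>0$, then each $\Sigma_R$ is strictly stable.
\item Let $g-\delta=O_4(|x|^{-q})$, as is the case in \cite{Huang10}. For $z=p_R$ and for $z=\CC$, we can write $\Sigma_R=\{x+\psi(x)\nu_g:x\in S_R(z)\}$ with
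\[
 \|\psi^*\|_{C^{2,\alpha}}\le cR^{1-q},\qquad
 \|(\psi^*)^{odd}\|_{C^{2,\alpha}}\le c\,(R^{-q}+|z-p_R|).
\]
\end{enumerate}
\end{THM}

Higher derivatives of $g$ appear in (4) because the direction $\nu_g$ of the graph must itself be controlled in $C^{2,\alpha}$.

A closed surface $N$ in the chart bounds a compact region $D\subset\RR^3$, and we say that $N$ \emph{encloses the origin} if $0\in D$. Put $\rmin=\min_N|x|$ and $\rmax=\max_N|x|$.

\begin{THM}\label{THM2}
Let $(M,g,K)$ be AF--RT at the rate $q\in(1/2,1]$, with $m\neq 0$. There is $r_0$ such that every stable sphere $N$ of constant mean curvature $H$ that encloses the origin and has $\rmin\ge r_0$ is the leaf $\Sigma_{2/H}$.
\end{THM}

To our knowledge, this is new for $q<1$ when the scalar curvature may be negative. It contains the two uniqueness theorems of \cite{Huang10}.

\begin{COR}\label{COR3}
There are $\sigma_1$ and $c_2>0$ with the following property. Let $N$ be a stable sphere that encloses the origin and has constant mean curvature $2/R$, where $R\ge\sigma_1$. Let $\frac{5-q}{2(2+q)}<a\le1$. If $\rmin\ge(R/2)^a$, or if $\rmax\le c_2\rmin^{1/a}$, then $N=\Sigma_R$.
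\end{COR}

Our statements depart from the printed ones in \cite{Huang10} at two points, and both changes are necessary. The bound $cR^{-q}$ for the odd part is stated in \cite[Theorem 3.1]{Huang10} for a center depending on $R$, and in \cite[Theorem 1]{Huang10} for the center $\CC$. Part (4) gives the former for all $q$ and the latter for $q=1$. For $q<1$ the latter is false, and the bound $cR^{1-2q}$ given by (4) is sharp (Remark \ref{rmk:odd}). Also, the hypothesis that $N$ encloses the origin is not written in \cite[Theorems 2 and 3]{Huang10}. It is included when her uniqueness result is quoted in \cite{EK24}, and it cannot be dropped (Remark \ref{rmk:outlying}).

The proof of Theorem \ref{THM1} uses only the implicit function theorem and linear elliptic theory. For Theorem \ref{THM2} we also use the following fact about conformal parametrizations of Euclidean surfaces, which was brought into this subject by Metzger \cite[Section 2.3]{Metzger07}.

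\begin{THM}[De Lellis--M\"uller \cite{DM05,DM06}]\label{DM}
There are universal constants $\epsilon,c>0$ with the following property. If $N\subset\RR^3$ is a sphere of area $4\pi$ whose trace-free second fundamental form satisfies $\|\mathring A\|_{L^2}\le\epsilon$, then there is a conformal diffeomorphism $S^2\to N$ whose conformal factor lies between $c^{-1}$ and $c$.
\end{THM}

Section 2 makes \eqref{eq:idea} precise. Theorem \ref{THM1} is proved in Section 3, and Theorem \ref{THM2} and Corollary \ref{COR3} are proved in Section 4.

\section{Estimates on Nearly Round Surfaces}

This section contains two lemmas. The first expresses $m$ and $\CC$ as moments of a density, and the second relates this density to the mean curvature.

Let $h=g-\delta$. Only a neighborhood of infinity matters, so we multiply $h$ by a cut-off function and regard it as a smooth tensor on $\RR^3$ with $|h|\le1/2$. For a symmetric two-tensor $k$ on $\RR^3$, put
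\[
 U[k]_j=k_{ij,i}-k_{ii,j},\qquad \mu[k]=\frac1{16\pi}\dv U[k],\qquad\text{and let } \mu=\mu[h].
\]
If $V$ is an affine function, then the divergence of $VU[k]-k(\nabla V,\cdot)+(\tr k)\nabla V$ is $16\pi V\mu[k]$. Hence, for a bounded region $D$,
\begin{equation}\label{eq:div}
 \int_{\partial D}\big[V\,U[k]\cdot\nu-k(\nabla V,\nu)+(\tr k)\partial_\nu V\big]\,d\sigma=16\pi\int_DV\mu[k]\,dx.
\end{equation}
This is the classical identity behind the definitions of $m$ and $\CC$; cf.\ \cite{BO87}.

\begin{lemma}\label{lem:density}
We have $\mu=O(|x|^{-2-2q})$ and $\mu^{odd}=O(|x|^{-3-2q})$. Uniformly for regions $D\supset B_r$,
\[
 \int_D\mu\,dx=m+O(r^{1-2q}),\qquad \int_{B_r}x\,\mu\,dx=m\,\CC+O(r^{1-2q}).
\]
\end{lemma}

\begin{proof}
The scalar curvature $R_g=16\pi\rho+|K|_g^2-(\tr_gK)^2$ satisfies both pointwise bounds by Definition \ref{def:AFRT}. So does $R_g-16\pi\mu$, which is a sum of terms $F(h)\,h\,\partial^2h$ and $F(h)\,\partial h\,\partial h$ with $F$ smooth. Taking $V=1$ and $V=x^l$ in \eqref{eq:div}, and comparing with \eqref{eq:mass} and \eqref{eq:center}, we get
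\[
 m=\int_{\RR^3}\mu\,dx,\qquad m\,\CC=\lim_{r\to\infty}\int_{B_r}x\,\mu\,dx=\frac12\int_{\RR^3}x\,\mu^{odd}\,dx .
\]
Both $\mu$ and $x\mu^{odd}$ are $O(|x|^{-2-2q})$, so the tails of these integrals are $O(r^{1-2q})$.
\end{proof}

Let $N$ be a closed surface with Euclidean second fundamental form $A=d\nu$ and mean curvature $H_e=\tr A$. For a metric $\gamma=\delta+k$ with $|k|\le1/2$ and Christoffel symbols $\Gamma$, the second fundamental form is
\begin{equation}\label{eq:A}
 A_\gamma(X,Y)=(\gamma^{ij}\nu_i\nu_j)^{-1/2}\big(A(X,Y)-\Gamma_{ij}^lX^iY^j\nu_l\big),
\end{equation}
and $H_\gamma$ is its trace with respect to $\gamma|_N$. Put $H'[k]=\frac{d}{dt}\big|_{0}H_{\delta+tk}$. Differentiating \eqref{eq:A} in an orthonormal tangent frame $e_1,e_2$ gives
\begin{align}
 2H'[k]&=\sum_b\big[(\partial_\nu k)(e_b,e_b)-2(\partial_{e_b}k)(e_b,\nu)\big]-2\langle A,k\rangle+H_e\,k(\nu,\nu)\notag\\
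 &=-U[k]\cdot\nu-\dv_N\big(k(\nu,\cdot)^T\big)-\langle A,k\rangle,\label{eq:Hprime}
\end{align}
where $T$ denotes the tangential part. The right side of \eqref{eq:A} is linear in $(A,\partial k)$, with coefficients that depend smoothly on $k$. Therefore,
\begin{align}
 |A_{\delta+k}-A|+|H_{\delta+k}-H_e|&\le c\,(|\partial k|+|k||A|),\label{eq:first}\\
 \Big|\tfrac{d}{dt}\big|_0H_{\delta+k+tl}-H'[l]\Big|&\le c\,(|k||\partial l|+|l||\partial k|+|k||l||A|).\label{eq:second}
\end{align}

We measure the deviation of $N$ from $S_R(p)$ by the map
\begin{equation}\label{eq:Z}
 Z=\nu-\frac{x-p}{R}:N\to\RR^3,\qquad dZ=A-R^{-1}\Id .
\end{equation}

\begin{lemma}\label{lem:balance}
For every closed surface $N=\partial D$, every $p$ and $R$, and every $k$ of class $C^2$,
\[
 \left|\int_NH'[k]\,\nu\,d\sigma-\frac{8\pi}R\int_D(p-x)\,\mu[k]\,dx\right|
 \le c\int_N\big(|Z||\partial k|+|dZ||k|\big)\,d\sigma .
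\]
\end{lemma}

\begin{proof}
Let $\xi$ be a unit vector. Multiply \eqref{eq:Hprime} by $\xi\cdot\nu$, whose gradient on $N$ is $A\xi^T$, and integrate by parts:
\[
 2\int_NH'[k]\,\xi\cdot\nu\,d\sigma=\int_N\big[-(\xi\cdot\nu)\,U[k]\cdot\nu+k(\nu,A\xi^T)-(\xi\cdot\nu)\langle A,k\rangle\big]\,d\sigma.
\]
Replace $\xi\cdot\nu$ by $V=\xi\cdot(x-p)/R$ in the first term, and $A$ by $R^{-1}\Id$ in the other two. This produces the stated error. Since
\[
 k(\nu,\xi^T)-(\xi\cdot\nu)\tr_Nk=k(\nu,\xi)-(\xi\cdot\nu)\tr k,
\]
what remains is the negative of the left side of \eqref{eq:div}.
\end{proof}

\section{Existence of the Foliation}

In this section we prove Theorem \ref{THM1}. Throughout, $m\ne0$ and $R$ is large. We begin with part (1).

\begin{thm}\label{thm:exist}
There is a sphere $\Sigma_R=\{p_R+R(1+u_R)\omega\}$ of constant mean curvature $2/R$, with centroid $p_R=\CC+O(R^{1-2q})$ and with $\|u_R\|_{C^{2,\alpha}}\le cR^{-q}$.
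\end{thm}

We first work at unit scale, with an arbitrary metric $\delta+k$ close to $\delta$. Norms of tensors are taken over $\Omega=\{1/2\le|y|\le3/2\}$. For small $u\in W^{2,4}(S^2)\subset C^{1,1/2}(S^2)$, let $N_u=\partial D_u$ be the surface $\{(1+u(\omega))\omega\}$. Let $\HH(u,k)\in L^4(S^2)$ be its mean curvature with respect to $\delta+k$. Lemma \ref{lem:balance} holds for $N_u$ by approximation. Consider the system
\begin{equation}\label{eq:system}
 \HH(u,k)=2+6\lambda\cdot\omega,\qquad \int_{N_u}y\,d\sigma=0,\qquad (u,\lambda)\in W^{2,4}(S^2)\times\RR^3.
\end{equation}

\begin{lemma}\label{lem:reduction}
For $\|k\|_{C^2}$ small, \eqref{eq:system} has exactly one solution $(u(k),\lambda(k))$ in a fixed neighborhood of zero, and this solution is a $C^1$ function of $k\in C^2(\Omega)$. Its derivative $(\dot u,\dot\lambda)$ in the direction of a $C^2$ tensor $l$ on $\RR^3$ satisfies
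\begin{equation}\label{eq:derivative}
 \|\dot u\|_{W^{2,4}}\le c\|l\|_{C^1},\qquad
 \dot\lambda=-\int_{D_{u(k)}}y\,\mu[l]\,dy+O\big(\|k\|_{C^2}\|l\|_{C^1}\big).
\end{equation}
In particular, $\|u(k)\|_{W^{2,4}}\le c\|k\|_{C^1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:A}, $\HH(u,k)$ is affine in $\nabla^2u$. Its coefficients are smooth functions of $\omega,u,\nabla u$ and of the values of $k,\partial k$ at $(1+u)\omega$. So $\HH:W^{2,4}\times C^2\to L^4$ is of class $C^1$ near zero, and
\begin{equation}\label{eq:L0}
 \|\partial_u\HH(u,k)-L_0\|\le c\,(\|u\|_{W^{2,4}}+\|k\|_{C^2}),\qquad L_0=-\Delta_{S^2}-2 .
\end{equation}
The linearization of \eqref{eq:system} at zero is $(u,\lambda)\mapsto(L_0u-6\lambda\cdot\omega,\ 3\int_{S^2}u\,\omega)$. It is an isomorphism onto $L^4\times\RR^3$, because the components of $\omega$ span both the kernel and the cokernel of $L_0$. The implicit function theorem gives the solution. It also gives the bound on $\dot u$, since $\|\partial_k\HH(u,k)l\|_{L^4}\le c\|l\|_{C^1}$. Integrating this bound along $tk$ gives the bound on $u(k)$.

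Now differentiate the first equation in \eqref{eq:system}. By \eqref{eq:second} and \eqref{eq:L0},
\[
 6\dot\lambda\cdot\omega=L_0\dot u+H'[l]+E,\qquad\|E\|_{L^4}\le c\|k\|_{C^2}\|l\|_{C^1},
\]
where $H'[l]$ is computed on $N_u$. Multiply by $\omega$ and integrate over $S^2$. The term $L_0\dot u$ drops out. The normal and the area element of $N_u$ differ from those of $S^2$ by $O(\|k\|_{C^1})$, so
\[
 8\pi\dot\lambda=\int_{N_u}H'[l]\,\nu\,d\sigma+O\big(\|k\|_{C^2}\|l\|_{C^1}\big).
\]
Finally, apply Lemma \ref{lem:balance} with $p=0$ and $R=1$. Here $\|Z\|_{L^1}+\|dZ\|_{L^1}\le c\|u\|_{W^{2,4}}\le c\|k\|_{C^1}$.
\end{proof}

For $|p|\le R/4$, put $k_{p,R}(y)=h(p+Ry)$ and $\lambda(p,R)=\lambda(k_{p,R})$. The tensor $k_{p,R}$ depends smoothly on $(p,R)$, and
\begin{equation}\label{eq:k}
 \|k_{p,R}\|_{C^2}\le cR^{-q},\qquad\|\partial_pk_{p,R}\|_{C^1}+\|\partial_Rk_{p,R}\|_{C^1}\le cR^{-1-q}.
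\end{equation}
The surface $\Sigma(p,R)=p+RN_{u(k_{p,R})}$ has centroid $p$ and mean curvature
\begin{equation}\label{eq:HpR}
 H_g=\frac2R+\frac6R\,\lambda(p,R)\cdot\omega .
\end{equation}

\begin{lemma}\label{lem:three}
Uniformly for $|p|\le R/4$,
\begin{align}
 R^2\,\partial_p\lambda(p,R)&=m\,\Id+O(R^{1-2q}),\label{eq:dp}\\
 R^2\,\partial_R\lambda(p,R)&=O(R^{1-2q}+|p|/R),\label{eq:dR}\\
 R^2\,\lambda(0,R)&=-m\,\CC+O(R^{1-2q}).\label{eq:zero}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:derivative} and \eqref{eq:k}, the first derivatives of $\lambda(p,R)$ agree up to $O(R^{-1-2q})$ with those of
\[
 -\int_{D_u}y\,\mu[k_{p,R}]\,dy=R^{-2}I,\qquad I=\int_{p+RD_u}(p-x)\,\mu\,dx,
\]
where $u$ is held fixed in the differentiation. We have $B_{R/4}\subset p+RD_u\subset B_{2R}$. The boundary of this region has area $O(R^2)$ and moves with bounded speed, and on it $(p-x)\mu=O(R^{-1-2q})$. So Lemma \ref{lem:density} gives
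\[
 \partial_pI=m\,\Id+O(R^{1-2q}),\qquad\partial_RI=O(R^{1-2q}),\qquad I=O(|p|+R^{2-2q}).
\]
This proves \eqref{eq:dp} and \eqref{eq:dR}.

Next, let $k^\pm(y)=\frac12\big(h(Ry)\pm h(-Ry)\big)$, so that $k_{0,R}=k^++k^-$. The map $y\mapsto-y$ is an isometry of $\delta+k^+$. By the uniqueness in Lemma \ref{lem:reduction},
\begin{equation}\label{eq:even}
 u(k^+)\text{ is even},\qquad\lambda(k^+)=0 .
\end{equation}
Integrate \eqref{eq:derivative} along $k^++tk^-$ for $0\le t\le1$. On this path, $D_u$ differs from $B_1$ by a subset of $\Omega$ of volume $O(R^{-q})$. Since $\mu[k^+]$ is even, we also have $\int_{B_1}y\,\mu[k^-]\,dy=R^{-2}\int_{B_R}x\,\mu\,dx$. Hence
\begin{equation}\label{eq:moment}
 R^2\lambda(0,R)=-\int_{B_R}x\,\mu\,dx+O\big(R^{2-q}\|k^-\|_{C^2}\big).
\end{equation}
Now \eqref{eq:zero} follows from $\|k^-\|_{C^2}\le cR^{-1-q}$ and Lemma \ref{lem:density}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
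By Lemma \ref{lem:three}, the map $T(p)=p-R^2\lambda(p,R)/m$ satisfies $|dT|\le cR^{1-2q}$ and $T(0)=\CC+O(R^{1-2q})$. So $T$ is a contraction of the ball $\{|p|\le R/4\}$ into itself. Its fixed point $p_R$ is the only zero of $\lambda(\cdot,R)$ in this ball, and
\begin{equation}\label{eq:pR}
 |p_R-T(0)|\le cR^{1-2q}|T(0)| .
\end{equation}
Thus $p_R=\CC+O(R^{1-2q})$. By \eqref{eq:HpR}, the sphere $\Sigma_R=\Sigma(p_R,R)$ has mean curvature $2/R$.

The function $u_R=u(k_{p_R,R})$ is $O(R^{-q})$ in $W^{2,4}$, hence in $C^{1,1/2}$. The equation $\HH=2$ has the form $a^{ij}\nabla_{ij}u=b$, where $a^{ij}$ is uniformly elliptic and $b$ vanishes when $u,\nabla u,k,\partial k$ do. Schauder theory, applied first with exponent $1/2$ and then with exponent $\alpha$, gives $\|u_R\|_{C^{2,\alpha}}\le cR^{-q}$.
\end{proof}

Parts (2) and (3) of Theorem \ref{THM1} follow from the derivatives that we have already computed.

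\begin{thm}\label{thm:foliation}
The spheres $\Sigma_R$ smoothly foliate the complement of a compact set. If $m>0$, they are strictly stable.
\end{thm}

\begin{proof}
Put $\Phi(R\omega)=p_R+R(1+u_R(\omega))\omega$. By \eqref{eq:dp} and the implicit function theorem, $\Phi$ is $C^1$. It is in fact smooth: $\HH(u,k_{p,R})$ is smooth in $(u,p,R)$, and by elliptic regularity the implicit function theorem also applies in $W^{j,4}$ for every $j\geq2$.

Differentiating $\lambda(p_R,R)=0$ and using \eqref{eq:dp} and \eqref{eq:dR}, we get $\frac d{dR}p_R=O(R^{1-2q})$. Then $\partial_Ru_R=O(R^{-1-q})$ by \eqref{eq:derivative} and \eqref{eq:k}. Hence $\Phi(x)=x+o(|x|)$ and $d\Phi=\Id+o(1)$. If we cut off $\Phi(x)-x$ on an annulus $B_{2r}\setminus B_r$ with $r$ large, we obtain a map of $\RR^3$ whose differential is uniformly close to $\Id$. Such a map is a diffeomorphism. It takes $S_R(0)$ to $\Sigma_R$ for $R\ge2r$, which proves the first assertion.

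Let $\eta_0\le\eta_1\le\cdots$ be the eigenvalues of $L$ on $\Sigma_R$. After rescaling by $R^{-1}$, the induced metric and the potential of $L$ converge uniformly to those of $L_0$ on $S^2$. By the min-max principle,
\begin{equation}\label{eq:spectrum}
 R^2(\eta_0,\eta_1,\eta_2,\eta_3,\eta_4)\to(-2,0,0,0,4).
\end{equation}
Since $\Sigma_R$ has constant mean curvature, any variation with normal speed $v$ changes the mean curvature at the rate $Lv$. For $\xi\in\RR^3$, the variation $\Sigma(p_R+t\xi,R)$ has normal speed $v_\xi=\xi\cdot\omega+O(R^{-q}|\xi|)$, by \eqref{eq:derivative} and \eqref{eq:k}. So \eqref{eq:HpR} and \eqref{eq:dp} give
\[
 Lv_\xi=\frac{6m}{R^3}\,v_\xi+O(R^{-2-2q}|\xi|).
\]
The functions $v_\xi$ form a three-dimensional space. By the spectral theorem, $L$ has three eigenvalues of the form $6mR^{-3}+O(R^{-2-2q})$, and by \eqref{eq:spectrum} these are $\eta_1,\eta_2,\eta_3$.

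Suppose that $m>0$. Then $\eta_1>0$, so the form $Q(w)=\int wLw\,d\sigma_g$ takes a positive value on every two-dimensional space of functions. We conclude by a standard argument; cf.\ \cite{Koiso02}. The normal speed $v$ of the family $\{\Sigma_R\}$ is positive and satisfies $Lv=-2/R^2$. Hence $Q(v)<0$. If $w\ne0$ has mean zero, then $v$ and $w$ are linearly independent and $Q$-orthogonal, which forces $Q(w)>0$. The infimum in the definition of strict stability is attained, so it is positive.
\end{proof}

It remains to rewrite the leaves as graphs in the direction of $\nu_g$.

\begin{proof}[Proof of Theorem \ref{THM1}(4)]
Let $k=k_{z,R}$ and $\hat k(y)=k(-y)$. Let $n$ and $\hat n$ be the unit normals of $S^2$ for $\delta+k$ and $\delta+\hat k$. Since $z$ is bounded, we have $\|k\|_{C^4}\le cR^{-q}$ and $\|k-\hat k\|_{C^2}\le cR^{-1-q}$. By interpolation, $\|n-\hat n\|_{C^3}\le c\|k-\hat k\|_{C^3}\le cR^{-1/2-q}\le cR^{-1}$.

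The surface $N=(\Sigma_R-z)/R$ is within $cR^{-q}$ of $S^2$ in $C^{2,\alpha}$. So $N=\{\omega+\phi n\}$ with $\|\phi\|_{C^{2,\alpha}}\le cR^{-q}$. This is the first estimate, because $\psi^*=R\phi$.

The reflected surface is $-N=\{\omega+\hat\phi\hat n\}$, where $\hat\phi(\omega)=\phi(-\omega)$. By \eqref{eq:derivative} and \eqref{eq:even}, $u_R$ is within $c\|k_{p_R,R}-k^+\|_{C^1}\le cR^{-1-q}$ of an even function. So the Hausdorff distance between $N$ and $-N$ is at most $c\theta$, where $\theta=R^{-1-q}+|z-p_R|/R$. It follows that $\sup|\phi-\hat\phi|\le c\theta$.

Write $H(X,k)$ for the mean curvature of an embedding $X$ with respect to $\delta+k$. Then $H(\omega+\phi n,k)=2=H(\omega+\hat\phi\hat n,\hat k)$, and so
\[
 H(\omega+\phi n,k)-H(\omega+\hat\phi n,k)=H(\omega+\hat\phi\hat n,\hat k)-H(\omega+\hat\phi n,k).
\]
The left side is a linear uniformly elliptic operator applied to $\phi-\hat\phi$, with coefficients bounded in $C^{0,\alpha}$. The $C^{0,\alpha}$ norm of the right side is at most
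\[
 c\|k-\hat k\|_{C^2}+c\|\hat\phi\,(n-\hat n)\|_{C^{2,\alpha}}\le cR^{-1-q}.
\]
The Schauder estimate gives $\|\phi-\hat\phi\|_{C^{2,\alpha}}\le c\theta$, which is the second estimate.
\end{proof}

\begin{rmk}\label{rmk:odd}
Let $q<1$, $K=0$, and $h=(2|x|^{-1}+x^1|x|^{-2-2q})\,\delta$ near infinity. These data are AF--RT at the rate $q$, with $m=1$. By \eqref{eq:div},
\[
 \int_{B_R}x\,\mu\,dx=\tfrac{1+q}3R^{1-2q}\,(1,0,0),
\]
so $\CC=0$. Here $\|k^-\|_{C^2}=O(R^{-1-2q})$, so \eqref{eq:moment} and \eqref{eq:pR} give $|p_R|=(\frac{1+q}3+o(1))R^{1-2q}$. On the other hand, a graph over $S_R(0)$ with $\psi^*=O(R^{1-q})$ and $(\psi^*)^{odd}=O(R^{-q})$ in $C^{2,\alpha}$ has centroid $O(R^{-q})$. So the term $|z-p_R|$ in Theorem \ref{THM1}(4) cannot be omitted. By Theorem \ref{THM2}, no other choice of stable leaves avoids it.
\end{rmk}

\section{Uniqueness of the Foliation}

In this section we prove Theorem \ref{THM2}. We write $\|\cdot\|_s$ for the $L^s$ norm on $N$ with respect to the Euclidean metric.

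\subsection{Local Uniqueness}

\begin{lemma}\label{lem:local}
There is $\epsilon_0>0$ such that the following holds for large $R$. If $N=p+RN_u$ has centroid $p$ and mean curvature $H_g=2/R$, where $|p|\le R/4$ and $\|u\|_{W^{2,4}}\le\epsilon_0$, then $N=\Sigma_R$.
\end{lemma}

\begin{proof}
The pair $(u,0)$ solves \eqref{eq:system} for $k=k_{p,R}$. By Lemma \ref{lem:reduction}, $N=\Sigma(p,R)$ and $\lambda(p,R)=0$. Hence $p=p_R$.
\end{proof}

\subsection{A Priori Estimates}

Stability is used only in the next lemma. The argument is due to Christodoulou and Yau \cite{CY88} and to Huisken and Yau \cite[Section 5]{HY96}.

\begin{lemma}\label{lem:basic}
Let $N$ be a stable sphere of constant mean curvature $H$ that encloses the origin, with $\rmin$ large. Then $0<H\le4/\rmin$. With $R=2/H$, and for each $s>2$,
\[
 \|A\|_2\le c,\qquad\|A-R^{-1}\Id\|_2\le c\,\rmin^{-q/2},\qquad\int_N|x|^{-s}\,d\sigma\le c_s\,\rmin^{2-s}.
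\]
\end{lemma}

\begin{proof}
The bounds on $H$ follow by comparison with $S_{\rmin}(0)$ and $S_{\rmax}(0)$ at points of contact. Put $t=x\cdot\nu/|x|^2$. The Euclidean first variation formula for the vector field $|x|^{-s}x$ reads
\[
 (s-2)\int_N|x|^{-s}\,d\sigma=\int_N|x|^{2-s}\,(s\,t^2-H_e\,t)\,d\sigma .
\]
The case $s=2$ gives $\|t\|_2\le\frac12\|H_e\|_2$. Then, for $s>2$,
\begin{equation}\label{eq:decay}
 \int_N|x|^{-s}\,d\sigma\le c_s\,\rmin^{2-s}\|A\|_2^2 .
\end{equation}

By uniformization and Hersch's lemma \cite{Hersch70}, there is a conformal diffeomorphism $(N,g)\to S^2$ whose three components have mean zero. Their Dirichlet integrals add up to $8\pi$, and their squares add up to $1$. So stability gives
\[
 \int_N\big(|A_g|_g^2+Ric(\nu_g,\nu_g)\big)\,d\sigma_g\le8\pi .
\]
By \eqref{eq:first} and \eqref{eq:decay},
\[
 \|A\|_2^2\le8\pi+c\int_N\big(|x|^{-q}|A|^2+|x|^{-2-q}\big)\,d\sigma\le8\pi+c\,\rmin^{-q}\|A\|_2^2 .
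\]
Thus $\|A\|_2^2\le8\pi+c\,\rmin^{-q}$. The Gauss--Bonnet theorem says that $\|A\|_2^2=8\pi+2\|\mathring A\|_2^2$, so $\|\mathring A\|_2\le c\,\rmin^{-q/2}$. Finally, $\|H_e-H\|_2\le c\,\rmin^{-q}$ by \eqref{eq:first} and \eqref{eq:decay}.
\end{proof}

The next lemma is purely Euclidean. A related estimate in $L^2$ is proved by Bi and Zhou \cite{BZ}; for us the exponent $4/3$ is essential. The proof exploits the divergence structure of a Jacobian, as in Wente's work \cite{Wente69}.

\begin{lemma}\label{lem:rigidity}
There are universal constants $\epsilon_1,c>0$ with the following property. Let $N\subset\RR^3$ be a sphere with centroid $p$, let $R>0$, define $Z$ by \eqref{eq:Z}, and put $f=H_e-2/R$. If $\|dZ\|_2\le\epsilon_1$, then $|N|\le cR^2$ and
\begin{align}
 \|Z\|_4+\|dZ\|_{4/3}&\le c\,\|f\|_{4/3},\label{eq:43}\\
 R^{-1/2}\sup_N|Z|+\|dZ\|_4&\le c\,\|f\|_4,\label{eq:4}\\
 \sup_N\big||x-p|-R\big|&\le cR\,\|dZ\|_2.\label{eq:C0}
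\end{align}
\end{lemma}

\begin{proof}
By scaling, we may take $R=1$. Then $dZ=A-\Id$ is a symmetric endomorphism of the tangent plane, with trace $f$. By Gauss--Bonnet, $4\pi=\int_N(1+f+\det dZ)\,d\sigma$, so $|N|$ is close to $4\pi$. By Theorem \ref{DM}, $N$ is the image of $S^2$ under a map that is conformal and uniformly bi-Lipschitz. The Sobolev inequalities of $S^2$ therefore hold on $N$: if $v$ has mean zero, then
\begin{equation}\label{eq:sobolev}
 \|v\|_4\le c\|dv\|_{4/3},\qquad\sup_N|v|\le c\|dv\|_4 .
\end{equation}
Since the Dirichlet pairing is conformally invariant, so does the Calder\'on--Zygmund inequality
\begin{equation}\label{eq:CZ}
 \|dv\|_s\le c\,\sup\Big\{\int_N\langle dv,d\varphi\rangle\,d\sigma:\ \|d\varphi\|_{s'}\le1,\ \int_N\varphi\,d\sigma=0\Big\},
\end{equation}
where $\{s,s'\}=\{4/3,4\}$. We apply these inequalities to $Z$, which has mean zero because $\int_N\nu\,d\sigma=0$.

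From $\Delta x=-H_e\nu$ and $\Delta\nu=\nabla H_e-|A|^2\nu$, we get $\Delta Z=\nabla f-(|dZ|^2+f)\nu$. For $\varphi:N\to\RR^3$, we have $\int_N\varphi\cdot\nabla f\,d\sigma=\int_Nf\,(H_e\,\nu\cdot\varphi-\dv_N\varphi)\,d\sigma$. Since $H_e=f+2$ and $f^2-|dZ|^2=2\det dZ$, it follows that
\[
 \int_N\langle dZ,d\varphi\rangle\,d\sigma=\int_Nf\,(\dv_N\varphi-\nu\cdot\varphi)\,d\sigma-2\int_N(\det dZ)\,\nu\cdot\varphi\,d\sigma .
\]
Let $\varphi$ be as in \eqref{eq:CZ}. By \eqref{eq:sobolev}, the first integral on the right is bounded by $c\|f\|_s$. If $s=4$, the second is bounded by
\[
 c\|dZ\|_2\|dZ\|_4\|\varphi\|_4\le c\,\epsilon_1\|dZ\|_4 .
\]
If $s=4/3$, we use the identity $2(\det dZ)\,\nu\,d\sigma=d(Z\times dZ)$ and Stokes' theorem to bound it by
\[
 c\|dZ\|_2\|Z\|_4\|d\varphi\|_4\le c\,\epsilon_1\|dZ\|_{4/3}.
\]
In both cases, $\|dZ\|_s\le c\|f\|_s+c\,\epsilon_1\|dZ\|_s$. For small $\epsilon_1$ we absorb the last term, and \eqref{eq:sobolev} gives \eqref{eq:43} and \eqref{eq:4}.

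For \eqref{eq:C0}, let $w=|x-p|^2-1=|\nu-Z|^2-1$. The diameter of $N$ is bounded, so $Z$ is bounded and $|w|\le c|Z|$. Also $\nabla w=-2Z^T$. By \eqref{eq:sobolev}, $\sup|w|\le c\|Z\|_4\le c\|dZ\|_2$.
\end{proof}

\subsection{The Position Estimate}

Let $N=\partial D$ and $R=2/H$ be as in Lemma \ref{lem:basic}, and let $p$ be the centroid of $N$. Then $R\ge\rmin/2$, and Lemma \ref{lem:rigidity} applies with $f=H_e-H_g$. We do not yet have any upper bound on $R/\rmin$.

\begin{lemma}\label{lem:position}
As $\rmin\to\infty$, we have $|p|/R\to0$, uniformly in $N$.
\end{lemma}

\begin{proof}
Put $\tau=\rmin^{1/2-q}$. Because $q>1/2$, both $4q$ and $\frac43(1+q)$ exceed $2$. So Lemma \ref{lem:basic} gives
\[
 \|h\|_4+\|\partial h\|_{4/3}\le c\tau,\qquad\big\||h||A|\big\|_{4/3}\le\|h\|_4\|A\|_2\le c\tau .
\]
By \eqref{eq:first}, $\|f\|_{4/3}\le c\tau$. Then $\|Z\|_4+\|dZ\|_{4/3}\le c\tau$ by \eqref{eq:43}.

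On any closed surface, $\int_N\nu\,d\sigma=\int_NH_e\nu\,d\sigma=0$. Since $H_g$ is constant, $\int_N(H_g-H_e)\nu\,d\sigma=0$. Integrating \eqref{eq:second} along $th$ gives $|H_g-H_e-H'[h]|\le c|h|(|\partial h|+|h||A|)$. So, by Lemma \ref{lem:balance} and H\"older's inequality,
\[
 \frac1R\left|\int_D(p-x)\,\mu\,dx\right|
 \le c\int_N\big(|h||\partial h|+|h|^2|A|+|Z||\partial h|+|dZ||h|\big)\,d\sigma\le c\tau^2 .
\]
Because $N$ encloses the origin, $B_{\rmin}\subset D$, and hence $\int_D\mu\,dx=m+O(\tau^2)$. By \eqref{eq:C0}, $D$ lies in a ball of radius $2R$, so $D\subset B_{4R}$ and $\int_D|x||\mu|\,dx\le cR^{2-2q}\log R$. Since $m\ne0$, we conclude that
\[
 |p|/R\le c\,(\tau^2+R^{1-2q}\log R)\to0 .\qedhere
\]
\end{proof}

\subsection{Global Uniqueness}

\begin{proof}[Proof of Theorem \ref{THM2}]
Let $r_0$ be large. By Lemma \ref{lem:position} and \eqref{eq:C0}, we have $|p|\le R/4$, and $|x|\ge R/2$ on $N$. Now \eqref{eq:first} gives $|f|\le cR^{-q}(R^{-1}+|dZ|)$. We insert this into \eqref{eq:4} and absorb the term containing $dZ$:
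\[
 \sup_N|Z|+R^{1/2}\|dZ\|_4\le cR^{-q}.
\]
On the rescaled surface $(N-p)/R$, this says that $\sup|\nu-y|+\|A-\Id\|_4\le cR^{-q}$. In particular, the radial projection of this surface to $S^2$ is a local diffeomorphism, and hence a diffeomorphism. So $(N-p)/R=N_u$ for some $u$. The formulas for the normal and the second fundamental form of a radial graph give
\[
 |u|+|\nabla u|\le c\,|\nu-y|,\qquad|\nabla^2u|\le c\,(|A-\Id|+|u|+|\nabla u|).
\]
Thus $\|u\|_{W^{2,4}}\le cR^{-q}$, and $N=\Sigma_R$ by Lemma \ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR3}]
Note that $a>2/3$. In the first case, $\rmin\ge(\sigma_1/2)^{2/3}$. In the second case, $\rmin\le\rmax\le c_2\rmin^{3/2}$, so $\rmin\ge c_2^{-2}$. With $\sigma_1=2r_0^{3/2}$ and $c_2=r_0^{-1/2}$, Theorem \ref{THM2} applies in both cases.
\end{proof}

\begin{rmk}\label{rmk:outlying}
Large stable spheres that do not enclose the origin are known to occur \cite{BE14,CS16}. Here is an explicit AF--RT example, built from the conical kernel of Mao and Tao \cite{MT22}. Let $\chi\ge0$ be a smooth, even, nonzero function on $S^2$ that vanishes on an open set. Near infinity, take $K=0$ and
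\[
 h_{ij}=\chi\Big(\frac x{|x|}\Big)\Big(\frac{x^ix^j}{|x|^3}-\frac{\delta_{ij}}{2|x|}\Big).
\]
Then $h$ is even, and $U[h]=\chi\,x/|x|^3$ is divergence-free. So $R_g=O(|x|^{-4})$, the data are AF--RT at the rate $1$, and $16\pi m=\int_{S^2}\chi>0$. The metric is Euclidean on an open cone. This cone contains round spheres of every radius arbitrarily far from the origin, and they are stable.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BO87} R. Beig and N. \'O Murchadha, \emph{The Poincar\'e group as the symmetry group of canonical general relativity}, Ann. Physics \textbf{174} (1987), 463--498.

\bibitem{BZ} Y. Bi and J. Zhou, \emph{Linear quantitative rigidity for almost-CMC surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci., available online.

\bibitem{BE14} S. Brendle and M. Eichmair, \emph{Large outlying stable constant mean curvature spheres in initial data sets}, Invent. Math. \textbf{197} (2014), 663--682.

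\bibitem{CS16} A. Carlotto and R. Schoen, \emph{Localizing solutions of the Einstein constraint equations}, Invent. Math. \textbf{205} (2016), 559--615.

\bibitem{CM26} C. Cederbaum and J. Metzger, \emph{Geometrically defined asymptotic coordinates in General Relativity}, arXiv:2604.07168.

\bibitem{CE22} O. Chodosh and M. Eichmair, \emph{Global uniqueness of large stable CMC spheres in asymptotically flat Riemannian 3-manifolds}, Duke Math. J. \textbf{171} (2022), 1--31.

\bibitem{CY88} D. Christodoulou and S.-T. Yau, \emph{Some remarks on the quasi-local mass}, Contemp. Math. \textbf{71} (1988), 9--14.

\bibitem{DM05} C. De Lellis and S. M\"uller, \emph{Optimal rigidity estimates for nearly umbilical surfaces}, J. Differential Geom. \textbf{69} (2005), 75--110.

\bibitem{DM06} C. De Lellis and S. M\"uller, \emph{A $C^0$ estimate for nearly umbilical surfaces}, Calc. Var. Partial Differential Equations \textbf{26} (2006), 283--296.

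\bibitem{EK24} M. Eichmair and T. Koerber, \emph{Foliations of asymptotically flat manifolds by stable constant mean curvature spheres}, J. Differential Geom. \textbf{128} (2024); arXiv:2201.12081.

\bibitem{Hersch70} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A \textbf{270} (1970), 1645--1648.

\bibitem{Huang10} L.-H. Huang, \emph{Foliations by stable spheres with constant mean curvature for isolated systems with general asymptotics}, Comm. Math. Phys. \textbf{300} (2010), 331--373; arXiv:0810.5086.

\bibitem{HY96} G. Huisken and S.-T. Yau, \emph{Definition of center of mass for isolated physical systems and unique foliations by stable spheres with constant mean curvature}, Invent. Math. \textbf{124} (1996), 281--311.

\bibitem{Koiso02} M. Koiso, \emph{Deformation and stability of surfaces with constant mean curvature}, Tohoku Math. J. \textbf{54} (2002), 145--159.

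\bibitem{Ma16} S. Ma, \emph{On the radius pinching estimate and uniqueness of the CMC foliation in asymptotically flat 3-manifolds}, Adv. Math. \textbf{288} (2016), 942--984.

\bibitem{MT22} Y. Mao and Z. Tao, \emph{Localized initial data for Einstein equations}, arXiv:2210.09437.

\bibitem{Metzger07} J. Metzger, \emph{Foliations of asymptotically flat 3-manifolds by 2-surfaces of prescribed mean curvature}, J. Differential Geom. \textbf{77} (2007), 201--236.

\bibitem{Nerz15} C. Nerz, \emph{Foliations by stable spheres with constant mean curvature for isolated systems without asymptotic symmetry}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 1911--1946.

\bibitem{QT07} J. Qing and G. Tian, \emph{On the uniqueness of the foliation of spheres of constant mean curvature in asymptotically flat 3-manifolds}, J. Amer. Math. Soc. \textbf{20} (2007), 1091--1110.

\bibitem{Wente69} H. C. Wente, \emph{An existence theorem for surfaces of constant mean curvature}, J. Math. Anal. Appl. \textbf{26} (1969), 318--344.

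\bibitem{Ye96} R. Ye, \emph{Foliation by constant mean curvature spheres on asymptotically flat manifolds}, in Geometric Analysis and the Calculus of Variations, International Press, 1996, 369--383.

\end{thebibliography}

\end{document}
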